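\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Local KPZ behavior without Edwards--Wilkinson domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that a class of growing random surfaces obeys the Kardar--Parisi--Zhang equation locally, under every scaling limit and in every dimension $d$. His two key assumptions are that the growth rule strictly dominates the Edwards--Wilkinson rule and that the noise is bounded. We remove the first assumption, and we need the second on one side only. For general noise we prove local KPZ behavior in measure with respect to time, provided that last passage times grow linearly. The corresponding moment exponent $d+1$ is optimal. The conclusion holds at every time if the noise has an exponential moment and the rule satisfies a concavity condition, which covers directed polymers and all uniformly elliptic rules with Lipschitz gradient. In the last two settings, a tail bound of order $d+2$ gives gradients of the optimal order $\ve$, the strength of the noise, in place of $\sqrt{\ve}$.
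\end{abstract}

\maketitle

\section{Introduction}
\subsection{The KPZ equation}
Kardar, Parisi and Zhang \cite{kpz} proposed
\[
\partial_t f=\nu\Delta f+\frac{\lambda}{2}|\nabla f|^2+\sqrt{D}\,\xi,
\]
with $\xi$ a space-time white noise, as a description of a randomly growing $d$-dimensional surface. For $d=1$ the equation has a rigorous solution theory \cite{bg,hairer} and arises as a limit of discrete models \cite{akq}. For $d\ge2$ much less is understood, and choosing the scaling is itself part of the problem.

Chatterjee \cite{chatterjee} avoided this choice by asking only that the increments of a discrete surface split into the three terms of the equation and a negligible error. He proved this for all scalings at once, under two assumptions that he singled out as crucial: strict domination of Edwards--Wilkinson growth, and boundedness of the noise. He also posed the problem of removing the second one. Later work on such surfaces \cite{ac,llwz} establishes convergence in $d=1$ with unbounded noise, but for specific scalings, in which the number of time steps is polynomial in $1/\ve$. We know of no earlier result that weakens either assumption for arbitrary scalings. That is the purpose of this paper.

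\subsection{Local KPZ growth}
Fix $d\ge1$, and put $A=\{0,\pm e_1,\ldots,\pm e_d\}$ and $N=2d+1$. A \emph{scaling} is a triple of positive functions $\alpha,\beta,\gamma$ of $\ve$ such that $\alpha,\beta\to0$ as $\ve\to0$. Given random functions $f_\ve:\zz_{\ge0}\times\zz^d\to\rr$, set
\[
f^{(\ve)}(t,x)=\gamma f_\ve(\lceil t/\alpha\rceil,\lceil x/\beta\rceil),\qquad
\bar f^{(\ve)}(t,x)=\frac1N\sum_{a\in A}f^{(\ve)}(t,x+\beta a)
\]
for $t>0$ and $x\in\rr^d$. The discrete derivatives of \cite{chatterjee} are
\begin{gather*}
\tilde\partial_tf^{(\ve)}(t,x)=\frac{f^{(\ve)}(t+\alpha,x)-f^{(\ve)}(t,x)}{\alpha},\qquad
\tilde\Delta f^{(\ve)}=\frac{N(\bar f^{(\ve)}-f^{(\ve)})}{\beta^2},\\
|\tilde\nabla f^{(\ve)}(t,x)|^2=\frac1{2\beta^2}\sum_{a\in A}\bigl(f^{(\ve)}(t,x+\beta a)-\bar f^{(\ve)}(t,x)\bigr)^2.
\end{gather*}
We write $X_\ve=o_P(Y_\ve)$ if $\pp(|X_\ve|>s|Y_\ve|)\to0$ for all $s>0$. We write $X_\ve=O_P(Y_\ve)$ if $\limsup_{\ve\to0}\pp(|X_\ve|>s|Y_\ve|)\to0$ as $s\to\infty$.

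\begin{defn}[Local KPZ behavior]\label{def}
Suppose that
\begin{equation}\label{decomp}
\tilde\partial_tf^{(\ve)}=\nu\tilde\Delta f^{(\ve)}+\frac\lambda2|\tilde\nabla f^{(\ve)}|^2+\sqrt D\,\xi^{(\ve)}+R^{(\ve)},
\end{equation}
where $\nu>0$, $\lambda\ne0$ and $D>0$ may depend on $\ve$, and $\xi^{(\ve)}$ converges in law to white noise. Let $Y^{(\ve)}$ be one of the first three terms on the right, or their sum. We speak of \emph{local KPZ behavior} if, for each of these four choices,
\[
\lim_{\ve\to0}\pp\bigl(|R^{(\ve)}(t,x)|>s|Y^{(\ve)}(t,x)|\bigr)=0\quad\text{for all $t,x$ and $s>0$}.
\]
We speak of \emph{local KPZ behavior in measure} if these probabilities tend to zero after integration over $t\in(0,T)$, for every $T>0$.
\end{defn}

The first notion is \cite[Definition 1.1]{chatterjee}, except that we allow $\lambda<0$. The second implies that every sequence $\ve\to0$ has a subsequence along which the first holds for almost every $t$.

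\subsection{A class of growing random surfaces}
Let $\{z_{t,x}\}_{t\in\zz,x\in\zz^d}$ be i.i.d.\ copies of a random variable $z$, and let $\phi:\rr^A\to\rr$. The surface is defined by $f_\ve(0,\cdot)=0$ and
\begin{equation}\label{model}
f_\ve(t+1,x)=\phi\bigl((f_\ve(t,x+a))_{a\in A}\bigr)+\ve z_{t+1,x}.
\end{equation}
For $u\in\rr^A$, let $\bar u$ be the average of its coordinates, and let $\one$ be the constant vector. We call $\phi$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item \emph{Equivariance.} $\phi(0)=0$ and $\phi(u+c\one)=\phi(u)+c$.
\item \emph{Monotonicity.} $\phi$ is nondecreasing in each coordinate.
\item \emph{Symmetry.} $\phi$ is invariant under permutations of the coordinates.
\item \emph{Nondegeneracy.} $\phi$ is $C^2$ near $0$, and its Hessian at $0$ is nonzero.
\end{itemize}
In \cite{chatterjee} it is also assumed that $\phi$ is differentiable everywhere, that $\phi(u)\ge\bar u$ for all $u$, and that $\phi(u_n)-\bar u_n\to0$ forces $u_n-\bar u_n\one\to0$. We assume none of this.

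By symmetry and equivariance, $\nabla\phi(0)=N^{-1}\one$, and the diagonal and off-diagonal entries $q,r$ of the Hessian at $0$ satisfy $q+2dr=0$. Hence $b:=q-r$ is nonzero, and
\begin{equation}\label{taylor}
\cR(u):=\phi(u)-\bar u-\frac b2|u-\bar u\one|^2=o(|u-\bar u\one|^2)\quad\text{as }u-\bar u\one\to0.
\end{equation}
Passing from $(f_\ve,\phi(u),z)$ to $(-f_\ve,-\phi(-u),-z)$ changes the sign of $b$. We therefore state our results for $b>0$.

A \emph{path} is a sequence $x_0,x_1,\ldots$ in $\zz^d$ with increments in $A$. Define the last passage times
\[
L_n(t,x)=\max_{\text{paths with }x_0=x}\ \sum_{i=0}^{n-1}|z_{t-i,x_i}|,\qquad L_0=0.
\]
Our standing assumptions on the noise are the following.
\begin{itemize}
\item \emph{Zero mean.} $\ee z=0$.
\item \emph{No atom at zero.} $\pp(z=0)=0$.
\item \emph{Linear growth.} $\Gamma:=\sup_{n\ge1}n^{-1}\ee L_n(0,0)<\infty$.
\end{itemize}
The second assumption replaces absolute continuity, and it allows $\pm1$ noise. It is there because Definition \ref{def} divides by the noise term. Linear growth implies $\ee|z|^{d+1}<\infty$ \cite{cggk}, so $\sigma^2:=\ee z^2$ is finite. It holds under Martin's condition \cite{martin}
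\begin{equation}\label{martin}
\int_0^\infty\pp(|z|>s)^{1/(d+1)}\,ds<\infty,
\end{equation}
and thus whenever some moment of order greater than $d+1$ is finite. Both facts are reproved in Lemma \ref{lpp}. Recent work of Baslingker, Spivak and Vir\'ag \cite{bsv1,bsv2} identifies the exact criterion for linear growth as
$\int_0^\infty\pp(|z|>s)^{2/(d+2)}s^{d/(d+2)}\,ds<\infty$.
Our proofs do not use it.

\subsection{Results}
Call $\phi$ \emph{exponentially concave} if, for some $\mu>0$, the function
\[
\Theta(U)=\exp\bigl(\mu\,\phi\bigl((\mu^{-1}\log U_a)_{a\in A}\bigr)\bigr)
\]
is concave on $(0,\infty)^A$. Statements about every single time will need one of two conditions.
\begin{itemize}
\item[(B)] The noise is bounded above: $z\le B$ almost surely, for some constant $B$.
\item[(E)] $\ee e^{\theta z}<\infty$ for some $\theta>0$, and $\phi$ is exponentially concave.
\end{itemize}

\begin{thm}\label{main}
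Let $\phi$ be admissible with $b>0$, and let the noise satisfy the standing assumptions. Then the following hold for every scaling.
\begin{itemize}
\item[(i)] $f^{(\ve)}$ has local KPZ behavior in measure.
\item[(ii)] Under \textup{(B)} or \textup{(E)}, $f^{(\ve)}$ has local KPZ behavior.
\end{itemize}
In both cases $\xi^{(\ve)}$ is given by \eqref{xi}, and
\[
\nu=\frac{\beta^2}{N\alpha},\qquad\lambda=\frac{2b\beta^2}{\alpha\gamma},\qquad D=\frac{\sigma^2\ve^2\beta^d\gamma^2}{\alpha}.
\]
\end{thm}

Part (ii) contains \cite[Theorem 1.2]{chatterjee}. For bounded noise it applies to every admissible $\phi$, whatever the sign of $b$ and however $\phi$ behaves at large gradients.

The theorem rests on gradient bounds that do not deteriorate with time. Let $\bar f_\ve(t,x)=N^{-1}\sum_af_\ve(t,x+a)$, and define
\[
Q_\ve(t,x)=\bigl(f_\ve(t,x+a)-\bar f_\ve(t,x)\bigr)_{a\in A},\qquad m_\ve(t)=\ee\min\{|Q_\ve(t,0)|^2,1\}.
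\]

\begin{thm}\label{grad}
Under the hypotheses of Theorem \ref{main}, there are $c,C>0$ such that the following hold for all small $\ve$.
\begin{itemize}
\item[(a)] $T^{-1}\sum_{t=0}^{T-1}m_\ve(t)\le C\ve$ for all $T\ge1$.
\item[(b)] Under \textup{(B)} or \textup{(E)}, $m_\ve(t)\le C\ve$ for all $t\ge0$.
\item[(c)] Suppose in addition that
\begin{equation}\label{tail}
\sup_{s>0}s^{d+2}\,\pp(|z|>s)<\infty.
\end{equation}
Then $C\ve$ can be replaced by $C\ve^2$ in \textup{(a)}, and also in \textup{(b)} under \textup{(E)}.
\item[(d)] $m_\ve(t)\ge c\ve^2$ for all $t\ge1$.
\end{itemize}
\end{thm}

The gradient bound in \cite[Theorem 1.3]{chatterjee} is $O_P(\sqrt\ve)$. Part (c) improves this to $O_P(\ve)$, which is optimal by part (d).

\subsection{Application to directed polymers}
The free energy of the directed polymer \cite{comets} on lazy paths solves \eqref{model} with
\begin{equation}\label{poly}
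\phi(u)=\log\Bigl(\frac1N\sum_{a\in A}e^{u_a}\Bigr).
\end{equation}
This function is admissible with $b=1/N$, and $\Theta$ is linear for $\mu=1$. So the polymer has local KPZ behavior in measure under the standing assumptions, and at every time if $z$ also has a positive exponential moment. The next result shows that the exponent $d+1$ cannot be lowered. (For $d=1$, the moment of order $d+1$ is already needed to define $D$.)

\begin{thm}\label{sharp}
Let $d\ge2$ and let $\phi$ be given by \eqref{poly}. There are a symmetric noise law with no atom at zero and with finite moments of all orders less than $d+1$, and sequences $\ve_n\to0$ and $T_n\to\infty$, such that
\[
\liminf_{n\to\infty}\frac1{T_n}\sum_{t=1}^{T_n}\pp\bigl(|\cR(Q_{\ve_n}(t,0))|\ge1\bigr)>0.
\]
Consequently, if $\alpha(\ve_n)=1/T_n$, the remainder in the decomposition of Theorem \ref{main} is not negligible compared with the noise term, even in measure.
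\end{thm}

\subsection{Generalized discrete KPZ}
Condition (E) is available for a large class of rules.

\begin{lmm}\label{elliptic}
If an admissible $\phi$ has a Lipschitz gradient, and its partial derivatives are bounded below by a positive constant, then $\phi$ is exponentially concave.
\end{lmm}

Consider, as in \cite{chatterjee}, the rule $\phi(u)=\bar u+c\sum_a\psi(u_a-\bar u)$. Let $\psi$ have a bounded Lipschitz derivative and be $C^2$ near $0$, with $\psi(0)=0$ and $\psi''(0)>0$. Let $0<c<(4d\|\psi'\|_\infty)^{-1}$. Then
\[
\partial_a\phi\ge(1-4dc\|\psi'\|_\infty)/N>0,\qquad b=c\psi''(0)>0.
\]
Thus Theorem \ref{main}(ii) and the optimal gradient bound hold, for instance, with Gaussian noise. No sign condition on $\psi$ is required. The choice $\psi(x)=\cos x-\cos2x$ is allowed, although it gives $\phi(u)<\bar u$ at $u=(\pi,-\pi,0,\ldots,0)$.

\subsection{Open questions}
We have not proved that the words `in measure' can be deleted from Theorem \ref{main}(i). When neither (B) nor (E) holds, our argument does not exclude a small proportion of exceptional times. Similarly, we do not know whether $\sup_tm_\ve(t)\le C\ve^2$ under (B) and \eqref{tail} alone. Finally, Theorem \ref{sharp} determines the moment exponent, but it does not show that linear growth itself is necessary.

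\section{Sketch of the proof of Theorem \ref{main}}
By \eqref{taylor}, the main task is to bound $Q_\ve$. The starting point in \cite{chatterjee} is the identity
\[
\ee f_\ve(t+1,0)-\ee f_\ve(t,0)=\ee\phi(Q_\ve(t,0)).
\]
Domination makes the right side control the gradient. Without domination, large gradients can contribute with either sign, and the identity gives no bound.

We replace the surface by its largest $\delta$-Lipschitz minorant $G$, for a small fixed $\delta$. Such inf-convolutions are a standard tool for viscosity solutions \cite{cil}. By monotonicity, $G$ is essentially a supersolution of \eqref{model}. Since its gradient is small, it only sees $\phi$ near the origin, where $b>0$ supplies domination. The key point is that $G$ has slope comparable to $\delta$ wherever it differs from the surface, and also wherever the noise at other sites can pull it down. Both effects are therefore controlled by the mean squared gradient of $G$, and hence by the mean growth of $G$. Very negative noise variables are neutralized beforehand, by adding a field that vanishes at most sites.

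It remains to bound the mean growth of $G$. On average over time, this follows by comparison with last passage percolation or with a polymer. At a single time, we use Chatterjee's idea of deleting the first layer of noise. Under (E) the cost of the deletion is estimated by Jensen's inequality. For the polymer this is the classical annealed bound. Bounds on mean growth are used in a similar way for the stochastic Burgers equation in \cite{dunlap,dgr}.

\section{Space-time white noise}
White noise on $\rr_{>0}\times\rr^d$ is the random tempered distribution whose pairing with a Schwartz function $g$ is centered Gaussian with variance $\int_{\rr_{>0}\times\rr^d}g^2$. By a theorem of Fernique (see \cite{bdw}), random tempered distributions converge in law if and only if their pairings with each Schwartz function do. As in \cite{chatterjee}, we take
\begin{equation}\label{xi}
\xi^{(\ve)}(t,x)=\sigma^{-1}\alpha^{-1/2}\beta^{-d/2}z_{\lceil t/\alpha\rceil+1,\lceil x/\beta\rceil}.
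\end{equation}
This field has polynomial growth almost surely, so it is tempered. The convergence proved in \cite{chatterjee} needs only a finite variance.

\begin{prop}\label{white}
$\xi^{(\ve)}$ converges in law to white noise as $\ve\to0$.
\end{prop}
\begin{proof}
The pairing with $g$ is $\sigma^{-1}\sum_ic_iz_i$. Here $i$ ranges over the cells on which $\xi^{(\ve)}$ is constant, and $c_i$ is $(\alpha\beta^d)^{-1/2}$ times the integral of $g$ over the cell. We have $\max_i|c_i|\to0$ and $\sum_ic_i^2\to\int_{\rr_{>0}\times\rr^d}g^2$, so Lindeberg's theorem applies.
\end{proof}

\section{Proofs}
We drop the subscript $\ve$ from $f$, $Q$ and $m$. Constants $c,C>0$ depend only on $d$, $\phi$ and the law of $z$, and $\ve$ is small. For a function $g$ on $\zz^d$, put $g[x]=(g(x+a))_{a\in A}$, and define $g[t,x]$ likewise when $g$ depends on time. Monotonicity and equivariance give
\begin{equation}\label{contract}
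\min_av_a\le\phi(u+v)-\phi(u)\le\max_av_a.
\end{equation}
In particular, $|f(t,x)|\le\ve L_t(t,x)$. Let $\omega=\ve^2$ if \eqref{tail} holds, and $\omega=\ve$ otherwise. Note that \eqref{tail} implies \eqref{martin}.

We begin with two tail bounds for $X=\sup_{n\ge1}L_n(0,0)/n$. The first is a superadditive maximal inequality in the spirit of \cite{ak}. The second follows the slicing method of \cite{martin}.

\begin{lmm}\label{lpp}
Under linear growth, $\pp(X>s)\le2\Gamma/s$ and $\ee|z|^{d+1}<\infty$. Under \eqref{martin}, $\pp(X>s)\le Cs^{-(d+1)}$, and in particular linear growth holds.
\end{lmm}
\begin{proof}
Fix $k$ and $T$. Call $t\in\{1,\ldots,T\}$ \emph{bad} if $L_n(t,0)>sn$ for some $n\le k$. Build a path backward in time from $(T,0)$, staying at $0$ until a bad time $t$ is reached. Follow an optimal path for $L_n(t,0)$, return to $0$ by time $t-2n$, and continue from there in the same way. Each excursion covers $2n$ times and collects weight more than $sn$, and every bad time is covered. Thus $L_{T+2k}(T,0)$ is at least $s/2$ times the number of bad times. Taking expectations and letting $T\to\infty$, then $k\to\infty$, gives the first bound.

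Paths reach at least $cn^d$ sites at depth $n$. So if $\ee|z|^{d+1}=\infty$, the Borel--Cantelli lemma gives $X=\infty$ almost surely, which contradicts that bound.

Now assume \eqref{martin}. Define $X_u$ like $X$, with the weights $1\{|z_{t,x}|>u\}$, and let $\rho_u=\pp(|z|>u)$. Then $X_u\le1$ and $X\le\int_0^\infty X_u\,du$. If $X_u>s$ with $s\le1$, then for some $k\ge1$ a path meets $k$ sites of weight one among its first $k/s$ sites. Summing over the gaps between these sites, the expected number of such $k$-tuples is at most
\[
\rho_u^ke^k\Bigl(\sum_{n\ge1}(2n+1)^de^{-sn}\Bigr)^k\le(C\rho_us^{-(d+1)})^k.
\]
Hence $\pp(X_u>s)\le C\rho_us^{-(d+1)}$. It follows that
\[
\ee(X_u1_E)\le C\rho_u^{1/(d+1)}\pp(E)^{d/(d+1)}
\]
for every event $E$. Take $E=\{X>s\}$ and integrate over $u$. This gives $s\pp(E)\le C\pp(E)^{d/(d+1)}$, as required.
\end{proof}

We now construct the minorant. By \eqref{taylor} we can fix $\delta>0$ such that
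\begin{equation}\label{local}
\phi(u)\ge\bar u+\frac b4|u-\bar u\one|^2\quad\text{whenever }\max_a|u_a-u_0|\le\delta.
\end{equation}
Put
\[
\kappa=\min\Bigl\{\frac\delta6,\frac{b\delta^2}{192N}\Bigr\},\qquad\eta_{t,x}=\ve|z_{t,x}|\,1\{\ve z_{t,x}<-\kappa\}.
\]
For $n\ge0$, define $W_n(t,x)$ for $t\ge-n$ by $W_n(-n,\cdot)=0$ and
\[
W_n(t+1,x)=\Bigl(\eta_{t+1,x}+\max_aW_n(t,x+a)-\kappa\Bigr)_+.
\]

\begin{lmm}\label{corr}
For all $n,t\ge0$, we have $\pp(W_n(t,0)>0)\le C\omega$ and $\ee W_n(t,0)\le C\omega(t+n)$.
\end{lmm}
\begin{proof}
By induction, $W_n(t,x)\le\max_{0\le k\le t+n}(\ve L_k(t,x)-\kappa k)$. So the probability is at most $\pp(X>\kappa/\ve)$. The expectation is at most $\ve\Gamma(t+n)$, and also at most $(t+n)\ee(\ve X-\kappa)_+$. Now apply Lemma \ref{lpp}, using $d+1\ge2$.
\end{proof}

For $t\ge0$, let $F_n=f+W_n$. With $M=\max_aW_n(t,x+a)$, inequality \eqref{contract} gives
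\begin{equation}\label{super}
F_n(t+1,x)\ge\phi(F_n[t,x])+\zeta_x,\qquad\zeta_x:=\ve z_{t+1,x}+W_n(t+1,x)-M.
\end{equation}
By construction, $\zeta_x\ge\ve z_{t+1,x}+\eta_{t+1,x}-\kappa\ge-2\kappa$. Moreover, $\zeta_x\ge\ve z_{t+1,x}$ when $M=0$. Since $\ee(\ve z-\kappa)_+\le\sigma^2\ve^2/\kappa$, Lemma \ref{corr} yields
\begin{equation}\label{zeta}
\ee\min\{\zeta_x,\kappa\}\ge\ee\min\{\ve z,\kappa\}-3\kappa\pp(M>0)\ge-C\omega.
\end{equation}
Also $F_n(t,\cdot)\ge-2\kappa t$, by \eqref{super} and induction. We may therefore define
\[
G_n(t,x)=\min_{y\in\zz^d}\bigl\{F_n(t,y)+\delta|x-y|_1\bigr\},\qquad g_n(t)=\ee G_n(t,0).
\]
The field $G_n(t,\cdot)$ is $\delta$-Lipschitz in the $\ell^1$ norm, and its law is translation invariant. Since $G_n\le F_n$,
\begin{equation}\label{gbounds}
-2\kappa t\le g_n(t)\le\ee f(t,0)+C\omega(t+n).
\end{equation}
The following inequality takes the place of Edwards--Wilkinson domination.

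\begin{prop}\label{energy}
For all $n,t\ge0$,
\[
c\,m(t)\le g_n(t+1)-g_n(t)+C\omega.
\]
\end{prop}
\begin{proof}
Write $G=G_n(t,\cdot)$ and $h(x)=\phi(G[x])$. Let $e(x)=|G[x]-\bar{G[x]}\one|^2$ and $\cE=\ee e(0)$. We will use that
\begin{equation}\label{edge}
|G(x+a)-G(x)|^2\le2e(x)\quad\text{for }a\in A.
\end{equation}
By \eqref{local} and translation invariance,
\begin{equation}\label{gain}
\ee h(0)\ge g_n(t)+\frac b4\cE.
\end{equation}

First we bound the effect of the noise. By \eqref{contract}, $h$ is $\delta$-Lipschitz. Let $E$ be the event that $|h(a)-h(0)|>\delta/2$ for some $a\in A$. On $E$, \eqref{contract} and \eqref{edge} show that $e(a')>\delta^2/8$ for some $a'\in A$. So $\pp(E)\le8N\cE/\delta^2$.

Since $F_n(t,\cdot)\ge G$, \eqref{super} gives $F_n(t+1,y)\ge h(y)+\zeta_y$ for all $y$. For $y\ne0$, choose $a\in A$ with $|y-a|_1=|y|_1-1$. Then
\[
F_n(t+1,y)+\delta|y|_1\ge h(a)+\delta-2\kappa.
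\]
The right side is always at least $h(0)-2\kappa$. Off $E$, it is at least $h(0)+\delta/2-2\kappa\ge h(0)+\kappa$. Including the term $y=0$, we get
\[
G_n(t+1,0)\ge h(0)+\min\{\zeta_0,\kappa\}-3\kappa1_E.
\]
Our choice of $\kappa$ ensures that $3\kappa\pp(E)\le b\cE/8$. So by \eqref{zeta} and \eqref{gain},
\begin{equation}\label{Ebound}
g_n(t+1)-g_n(t)\ge\frac b8\cE-C\omega.
\end{equation}

Next we return to $f$. If $G(x)<F_n(t,x)$, the minimum defining $G(x)$ is attained at some $y\ne x$. The neighbor $x+a$ on a shortest path to $y$ then satisfies $G(x+a)\le G(x)-\delta$, so $e(x)\ge\delta^2/2$. Hence $\pp(G(x)\ne F_n(t,x))\le2\cE/\delta^2$. If $G=F_n(t,\cdot)$ and $W_n(t,\cdot)=0$ on $A$, then $|Q(t,0)|^2=e(0)$. By Lemma \ref{corr},
\[
m(t)\le\cE+2N\cE/\delta^2+C\omega.
\]
Together with \eqref{Ebound}, this proves the claim.
\end{proof}

We turn to upper bounds on the growth. The next lemma upgrades a local quadratic bound on $\phi$ to a global comparison with a polymer.

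\begin{lmm}\label{compare}
Let $u\in\rr^A$, and let $\pi$ be a probability vector with entries at least $c_1>0$. Suppose that
\[
\phi(u+v)\le\phi(u)+\pi\cdot v+K|v|_\infty^2\quad\text{for }|v|_\infty\le\delta_1.
\]
Then there is $\mu>0$, depending only on $c_1,K,\delta_1$, such that
\[
\phi(u+v)\le\phi(u)+\frac1\mu\log\sum_a\pi_ae^{\mu v_a}\quad\text{for all }v\in\rr^A.
\]
\end{lmm}
\begin{proof}
Decrease $\delta_1$ so that $K\delta_1\le c_1/(4e)$, and let $\mu=2\log(1/c_1)/(c_1\delta_1)\ge1/\delta_1$. By equivariance we may assume that $\max_av_a=0$.

If $|v|_\infty\ge\delta_1$, replace each $v_a$ by $\max\{v_a,-\delta_1\}$. Monotonicity gives
\[
\phi(u+v)-\phi(u)\le-c_1\delta_1+K\delta_1^2\le\frac1\mu\log c_1\le\frac1\mu\log\sum_a\pi_ae^{\mu v_a}.
\]

If $|v|_\infty<\delta_1$, let $\Lambda(s)=\log\sum_a\pi_ae^{s(v_a-\pi\cdot v)}$. Then $\Lambda(0)=\Lambda'(0)=0$. For $0\le s\le1/\delta_1$, $\Lambda''(s)$ is the variance of $v$ under a probability vector with entries at least $c_1/e$, so $\Lambda''(s)\ge c_1|v|_\infty^2/(2e)$. By convexity,
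\[
\frac{\Lambda(\mu)}\mu\ge\delta_1\Lambda(1/\delta_1)\ge\frac{c_1|v|_\infty^2}{4e\delta_1}\ge K|v|_\infty^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Lemma \ref{compare} applies at every $u$, with $\pi=\nabla\phi(u)$ and a single $\mu$. It says that $\Theta(U')\le\Theta(U)\sum_a\pi_aU_a'/U_a$ for all $U'$, where $U_a=e^{\mu u_a}$. Equality holds at $U'=U$. So $\Theta$ is an infimum of linear functions.
\end{proof}

The proof of the next lemma uses fractional moments, as in \cite{dglt}. Related estimates for last passage problems appear in \cite{bt,bsv2}.

\begin{lmm}\label{growth}
For all $T\ge1$, $\ee f(T,0)\le C\omega T$.
\end{lmm}
\begin{proof}
We always have $\ee f(T,0)\le\ve\Gamma T$, so assume \eqref{tail}. Let $S$ be the walk from $0$ with uniform steps in $A$. Write $\mathbf E$ for its expectation and $p_i$ for the law of $S_i$. For an i.i.d.\ field $Y$, put
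\[
Z_n=\mathbf E\exp\Bigl(\sum_{i=1}^nY_{i,S_i}\Bigr),\qquad\cF_n(Y)=\ee\log Z_n.
\]
Lemma \ref{compare} at $u=0$ and induction give $\mu\,\ee f(T,0)\le\cF_{T-1}(\mu\ve z)$.

Suppose first that $Y$ equals $\ell\ge1$ with probability $\rho$, and $0$ otherwise. We claim that
\begin{equation}\label{bern}
\cF_n(Y)\le Cn\ell(\rho\ell^{d/2})^{2/(d+2)}.
\end{equation}
Use $e^{Y}\le1+e^\ell1\{Y\ne0\}$, expand the product in $Z_n$, and apply the subadditivity of $x\mapsto x^{1/\ell}$. For any $s>0$, this gives
\[
\ee Z_n^{1/\ell}\le e^{sn}\sum_{k\ge0}\Bigl(e\rho\sum_{i\ge1}e^{-si}\sum_xp_i(x)^{1/\ell}\Bigr)^k.
\]
Hoeffding's inequality gives $p_i(x)\le e^{-|x|^2/(2di)}$, so $\sum_xp_i(x)^{1/\ell}\le C(i\ell)^{d/2}$. The quantity in parentheses is thus at most $C\rho\ell^{d/2}s^{-(d+2)/2}$. This is at most $1/2$ when $s$ is a suitable constant times $(\rho\ell^{d/2})^{2/(d+2)}$. Hence $\cF_n(Y)\le\ell(sn+\log2)$. The Markov property and Jensen's inequality give $\cF_{kn}\ge k\cF_n$, and letting $k\to\infty$ proves \eqref{bern}.

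Now let $Y^0=\min\{\mu\ve z,1\}$ and $Y^j=2^j1\{\mu\ve z>2^{j-1}\}$ for $j\ge1$, so that $\mu\ve z\le\sum_{j\ge0}Y^j$. Take $\theta_0=1/2$, and for $j\ge1$ take $\theta_j$ proportional to $2^{-j/(d+1)}$, with $\sum_{j\ge0}\theta_j=1$. By H\"older's inequality,
\[
\cF_n(\mu\ve z)\le\sum_{j\ge0}\theta_j\cF_n(Y^j/\theta_j).
\]
Since $Y^0\le1$, $\ee Y^0\le0$ and $\ee(Y^0)^2\le C\ve^2$, we have $\cF_n(2Y^0)\le n\log\ee e^{2Y^0}\le Cn\ve^2$. For $j\ge1$, apply \eqref{bern} with $\ell=2^j/\theta_j\le C2^{j(d+2)/(d+1)}$ and $\rho\le C(\ve2^{-j})^{d+2}$. The $j$th term is at most
\[
Cn\,2^j\cdot\ve^24^{-j}\cdot2^{jd/(d+1)}=Cn\ve^22^{-j/(d+1)}.
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{lmm}\label{layer}
For all $n,t\ge0$, we have $g_n(t+1)\le g_{n+1}(t)+c_\ve$, where $c_\ve=B\ve$ under \textup{(B)} and $c_\ve=C\ve^2$ under \textup{(E)}.
\end{lmm}
\begin{proof}
Let $f'$ be the surface obtained by setting $z_{1,\cdot}=0$, and leave $W_n$ unchanged. Since $f'(1,\cdot)=0$, a shift of time by one unit shows that
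\[
G'=\min_y\bigl\{f'(t+1,y)+W_n(t+1,y)+\delta|y|_1\bigr\}
\]
has the law of $G_{n+1}(t,0)$. Let $\cG$ be the $\sigma$-algebra generated by $\eta_{1,\cdot}$ and by $z_{s,\cdot}$ for $s\ne1$. Both $f'$ and $W_n$ are $\cG$-measurable. It suffices to prove that for every $y$,
\begin{equation}\label{cond}
\ee(f(t+1,y)\mid\cG)\le f'(t+1,y)+c_\ve,
\end{equation}
because then $\ee(G_n(t+1,0)\mid\cG)\le G'+c_\ve$.

Under (B), \eqref{cond} follows from \eqref{contract}. Assume (E), and let $U_w=e^{\mu\ve z_{1,w}}$. Then $e^{\mu f(1,w)}=U_w$, and
\[
e^{\mu f(s+1,x)}=e^{\mu\ve z_{s+1,x}}\,\Theta\bigl((e^{\mu f(s,x+a)})_{a\in A}\bigr).
\]
By induction, once the other layers are fixed, $e^{\mu f(t+1,y)}$ is a concave, nondecreasing, $1$-homogeneous function of finitely many of the $U_w$. Its value at $U\equiv1$ is $e^{\mu f'(t+1,y)}$.

If $\eta_{1,w}>0$, then $\ee(U_w\mid\cG)\le1$. Otherwise,
\[
\ee(U_w\mid\cG)\le\frac{\ee e^{\mu\ve z}}{\pp(\ve z\ge-\kappa)}\le1+C\ve^2,
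\]
by Chebyshev's inequality and the bound $e^x\le1+x+x^2e^{x_+}$. Jensen's inequality now gives $\ee(e^{\mu f(t+1,y)}\mid\cG)\le(1+C\ve^2)e^{\mu f'(t+1,y)}$. A second application of it gives \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Sum Proposition \ref{energy} over $t<T$, with $n=0$. Since $g_0(0)=0$, \eqref{gbounds} and Lemma \ref{growth} give $\sum_{t<T}m(t)\le C\omega T$. This proves (a) and the first half of (c).

Under (B) or (E), Proposition \ref{energy} and Lemma \ref{layer} give
\[
c\,m(t)\le g_{n+1}(t)-g_n(t)+c_\ve+C\omega.
\]
Average over $0\le n<k$ and let $k\to\infty$, with $t$ fixed. By \eqref{gbounds}, $\limsup_k(g_k(t)-g_0(t))/k\le C\omega$. Hence $m(t)\le C(\omega+c_\ve)$. This proves (b) and the rest of (c).

For (d), note that $f(t,0)-\bar f(t,0)$ is the sum of $(2d/N)\ve z_{t,0}$ and an independent random variable. Since $z$ is not constant, $\inf_v\pp(|z-v|>c)\ge c$ for some $c>0$, and the bound follows.
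\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (ii), fix $t>0$ and let $\tau=\lceil t/\alpha\rceil$. For (i), define $\tau$ in the same way, with $t$ uniform on $(0,T)$ and independent of the noise. By translation invariance we may work at the lattice point $0$. In both cases $\tau\to\infty$ in probability, and Theorem \ref{grad} shows that
\begin{equation}\label{small}
Q(\tau-k,y)=O_P(\sqrt\ve)\quad\text{for every fixed $k\ge0$ and $y\in\zz^d$}.
\end{equation}
We ignore the event $\{\tau<k\}$, whose probability tends to zero.

By \eqref{model}, $f(\tau+1,0)-f(\tau,0)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\bar f(\tau,0)-f(\tau,0),& I_2&=\tfrac b2|Q(\tau,0)|^2,\\
I_3&=\ve z_{\tau+1,0},& I_4&=\cR(Q(\tau,0)).
\end{align*}
After multiplication by $\gamma/\alpha$, these are the four terms of \eqref{decomp}, with the stated coefficients. Proposition \ref{white} gives the convergence of the noise field. By \eqref{taylor} and \eqref{small}, $I_4=o_P(I_2)$ and $I_4=o_P(\ve)$. It remains to show that
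\begin{equation}\label{anti}
\lim_{s\to0}\limsup_{\ve\to0}\pp(|Y|\le s\ve)=0
\end{equation}
for $Y=I_1$, $Y=I_3$ and $Y=I_1+I_2+I_3$. For $I_3$ this holds because $\pp(z=0)=0$.

Fix $k\ge1$. Let $\hat f$ be the surface obtained by setting the noise to zero at all times after $\tau-k$. Let $P$ be the averaging operator $Pg(y)=\bar{g[y]}$. By \eqref{small} and \eqref{contract}, at the times $\tau-k,\ldots,\tau+1$ the oscillation of $\hat f$ on any fixed finite set is $o_P(1)$, and $f-\hat f=O_P(\ve)$ there. Also $\phi(u+v)-\phi(u)=\bar v+o(|v|)$ as $v\to0$ and $u-\bar u\one\to0$. Induction on $j$ therefore gives, for $0\le j\le k+1$ and fixed $y$,
\[
(f-\hat f)(\tau-k+j,y)=\ve\sum_{i=1}^j(P^{j-i}z_{\tau-k+i,\cdot})(y)+o_P(\ve).
\]
Put $V_k=\sum_{i=0}^{k-1}((P^{i+1}-P^i)z_{\tau-i,\cdot})(0)$. Using $I_4=o_P(\ve)$, we obtain
\[
I_1=\hat I+\ve V_k+o_P(\ve),\qquad I_1+I_2+I_3=\hat I'+\ve z_{\tau+1,0}+\ve V_k+o_P(\ve),
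\]
where $\hat I$ and $\hat I'$ are functions of $(\tau,\hat f)$. The variable $V_k$ is independent of $(\tau,\hat f,z_{\tau+1,0})$, and its law does not depend on $\ve$. So in both cases the left side of \eqref{anti} is at most the largest atom of $V_k$.

The Kolmogorov--Rogozin inequality \cite{rogozin} implies that a sum of independent variables, $k$ of which have no atom larger than $p<1$, has no atom larger than $C/\sqrt{k(1-p)}$. In $V_k$, the coefficient of $z_{\tau-i,(i+1)e_1}$ is $N^{-i-1}\ne0$ for each $0\le i<k$. Letting $k\to\infty$ proves \eqref{anti}.
\end{proof}

Finally, we construct the counterexample. A single very large weight will create a macroscopic region in which the surface has a slope of order one.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $p=2Ne_1$ and $u^*=(p\cdot a)_{a\in A}$. Then $0\le\phi(u^*)\le2N$, so $\cR(u^*)=\phi(u^*)-4N<-1$. Put
\[
\pi=\nabla\phi(u^*),\quad v=\sum_a\pi_aa,\quad K=p\cdot v-\phi(u^*),\quad J(u)=\phi(u)-\pi\cdot u+K.
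\]
By convexity, $K\ge0$ and $J\ge0$. Since $\phi$ is strictly convex modulo constants, $J$ vanishes only on the line $u^*+\rr\one$. Hence there is $c_0>0$ such that $J(u)\ge c_0$ whenever $|\cR(u)|<1$.

Starting from $M_0=T_0=1$, define
\[
\ve_n=\frac1{nM_{n-1}},\qquad M_n=\frac{(K+1)T_n}{\ve_n},\qquad\rho_n=T_n^{-(d+1)},
\]
where the integer $T_n\ge2T_{n-1}$ is so large that $\rho_nM_n^{d+1-1/n}\le2^{-n}$. Let $z$ be symmetric, with $\pp(|z|=M_n)=\rho_n$ for $n\ge1$ and the remaining mass on $\pm1$. All its moments of order less than $d+1$ are finite.

Fix $\theta\in(0,1/12)$. Below, $C$ does not depend on $\theta$. Write $\ve=\ve_n$, $T=T_n$, $t_0=\lceil3\theta T\rceil$ and $k=T-t_0$. Let $\Omega$ be the event that exactly one site $(s,y)$ with $1\le s\le T$ and $|y|_1\le T$ has $|z_{s,y}|>M_{n-1}$, and that this site satisfies
\[
z_{s,y}=M_n,\qquad s\le\theta T,\qquad|y-kv|_1\le\theta T.
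\]
Since $\pp(|z|>M_{n-1})\le2T^{-(d+1)}$ and $\rho_n=T^{-(d+1)}$, we have $\liminf_n\pp(\Omega)>0$. We now work on $\Omega$, where $|\ve z|\le1/n$ at all other sites of this region.

Recall that $e^{f(T,0)}=\mathbf E\exp(\ve\sum_{i=0}^{T-1}z_{T-i,S_i})$, with $S$ the uniform walk. Chernoff's bound gives
\[
\mathbf P(S_{T-s}=y)\le e^{(T-s)\phi(u^*)-p\cdot y}\le e^{-kK+C\theta T}.
\]
Consequently,
\begin{equation}\label{up}
f(T,0)\le(K+1)T-kK+C\theta T+o(T).
\end{equation}

Let $S'$ be an independent walk with step law $\pi$. Iterating \eqref{model} with $\phi(u)=\pi\cdot u-K+J(u)$ gives
\begin{equation}\label{iden}
f(T,0)=\mathbf Ef(t_0,S'_k)-kK+\sum_{i=0}^{k-1}\mathbf EJ(f[T-i-1,S'_i])+o(T).
\end{equation}
We always have $f(t_0,S'_k)\ge-T/n$. With probability tending to one, $|S'_k-kv|_1\le\theta T$. In that case $|S'_k-y|_1\le t_0-s$, so some path from $(t_0,S'_k)$ visits $(s,y)$. Keeping only this path in the partition function gives
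\[
f(t_0,S'_k)\ge(K+1)T-t_0\log N-T/n.
\]
Comparing \eqref{up} with \eqref{iden}, we find that the sum in \eqref{iden} is at most $C\theta T+o(T)$.

Choose $\theta$ with $C\theta<c_0/4$. Since $k\ge3T/4-1$, it follows that on $\Omega$, for large $n$,
\[
\sum_{i=0}^{k-1}\mathbf P\bigl(|\cR(Q(T-i-1,S'_i))|\ge1\bigr)\ge T/3.
\]
Now take expectations over the noise. The walk is independent of it and the law of $Q(t,\cdot)$ is translation invariant, so
\[
\sum_{t=1}^T\pp(|\cR(Q(t,0))|\ge1)\ge T\,\pp(\Omega)/3.
\]
The last assertion of the theorem follows because $\ve z\to0$ in probability.
\end{proof}

\end{document}
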